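\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zs}{\mathcal{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\hrk}{hrk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\title{Toral rank conjecture for moment-angle complexes:\\
a proof by one reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ustinovsky's theorem: if a simplicial complex
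$K$ on $m$ vertices has a maximal simplex $\sigma$ with $n$ vertices,
then the rational cohomology of the real moment-angle complex
$\R\Zs_K$ has rank at least $2^{m-n}$. Changing the signs of the
coordinates indexed by $\sigma$ is an involution of $\R\Zs_K$ with
exactly $2^{m-n}$ invariant cells. Each of them contributes $1$ to the
Lefschetz number, and the Lefschetz number of an involution cannot
exceed the cohomology rank. The proof needs no induction, no
commutative algebra and no description of the cohomology of $\R\Zs_K$.
The same count applies directly to $\Zs_K$ and gives the toral rank
conjecture for the subtori of $T^m$ acting on it.
\end{abstract}

\section{Reflections of the cube}
This section describes the involution on which the proof rests.

Mirror symmetry is already present in Ustinovsky's proof~\cite{U},
whose induction step cuts a real moment-angle complex into two equal
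halves along a coordinate hyperplane. We shall instead reflect in
several of these hyperplanes at once and take a trace.

Write $[m]=\{1,\dots,m\}$ and $I=[-1,1]$. The \emph{cells} of the cube
$I^m$ are its open faces, that is, the products
$e=e_1\times\dots\times e_m$ in which each factor is $\{-1\}$, $\{1\}$
or $(-1,1)$. The \emph{type} of $e$ is the set
$\omega(e)=\{i\mid e_i=(-1,1)\}$. There are $2^{m-|\omega|}$ cells of
a given type $\omega$, and they have dimension $|\omega|$.

\begin{definition}
For $\sigma\subset[m]$, the \emph{reflection}
$r_\sigma\colon I^m\to I^m$ replaces $x_i$ by $-x_i$ for every
$i\in\sigma$ and keeps the other coordinates.
\end{definition}

\begin{lemma}\label{cube}
The involution $r_\sigma$ permutes the cells of each type. It maps a
cell $e$ to itself iff $\sigma\subset\omega(e)$, and in that case it
multiplies the orientation of $e$ by $(-1)^{|\sigma|}$.
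\end{lemma}
\begin{proof}
The map $x\mapsto-x$ exchanges the cells $\{-1\}$ and $\{1\}$ and
takes $(-1,1)$ to itself, reversing its orientation. Apply this to
each factor $e_i$ with $i\in\sigma$.
\end{proof}

\section{$K$-powers}
Let $K$ be a simplicial complex on $[m]$. We regard its simplices,
including the empty one, as subsets of $[m]$. A simplex is
\emph{maximal} if it lies in no other simplex. As in~\cite{U},
$\mdim K$ is the least dimension of a maximal simplex.

\begin{definition}[see \cite{BP}]
The $K$-\emph{power} of a pair of spaces $(X,A)$ is
$$(X,A)^K=\bigl\{x\in X^m\bigm|\{i\mid x_i\notin A\}\in K\bigr\}.$$
\end{definition}

The \emph{real moment-angle complex} is $\R\Zs_K=(I,\{-1,1\})^K$, and
the \emph{moment-angle complex} is $\Zs_K=(D^2,S^1)^K$, where
$D^2\subset\CC$ is the unit disc. Thus $\R\Zs_K$ is the subcomplex of
the cube formed by the cells $e$ with $\omega(e)\in K$. In particular,
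every $r_\sigma$ acts on it.

\begin{lemma}\label{count}
Let $\sigma$ be a maximal simplex of $K$. The cells of $\R\Zs_K$ which
$r_\sigma$ maps to themselves are exactly the cells of type $\sigma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{cube}, they are the cells with
$\sigma\subset\omega(e)\in K$. Since $\sigma$ is maximal, this means
$\omega(e)=\sigma$.
\end{proof}

\begin{example}
If $K$ is the boundary of a triangle, then $\R\Zs_K$ is the surface of
the cube $I^3$. For $\sigma=\{1,2\}$ the map $r_\sigma$ is the
half-turn about the third axis. It preserves the top and bottom
squares and moves the other $24$ cells.
\end{example}

\section{Toral rank conjecture}
For a finite $CW$-complex $X$ put $\hrk(X,\Q)=\sum_k\dim H^k(X,\Q)$.
A torus action is \emph{almost free} if all its stabilisers are
finite.

\begin{conjecture}[Halperin, \cite{H}]
If $T^r$ acts almost freely on $X$, then $\hrk(X,\Q)\ge2^r$.
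\end{conjecture}

As in~\cite{U}, the actions considered here are those of the subtori
of $T^m=(S^1)^m$, which acts on $\Zs_K$ by coordinatewise
multiplication. The following bound is \cite[Lemma~3.1]{U}. It serves
only to relate the cohomology estimates below to the conjecture.

\begin{lemma}\label{torus}
If a subtorus $T^r\subset T^m$ acts almost freely on $\Zs_K$, then
$r\le m-|\sigma|$ for every $\sigma\in K$.
\end{lemma}
\begin{proof}
The point with $z_i=0$ for $i\in\sigma$ and $z_i=1$ for
$i\notin\sigma$ lies in $\Zs_K$. Its stabiliser in $T^r$ is the kernel
of the projection $T^r\to T^{m-|\sigma|}$ to the coordinates outside
$\sigma$. This kernel is finite, so $r\le m-|\sigma|$.
\end{proof}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem~3.2]{U}}]\label{main}
Every simplicial complex $K$ on $[m]$ with $\mdim K=n-1$ satisfies
$$\hrk(\R\Zs_K,\Q)\ge2^{m-n}.$$
\end{theorem}

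The one general fact we need is a classical consequence of the Hopf
trace formula (see \cite[\S2.C]{Hat}). We include its proof, and that
of the formula.

\begin{lemma}\label{trace}
Let $g$ be an involution of a finite $CW$-complex $X$ which permutes
the cells. Suppose that $g$ maps exactly $N$ cells to themselves, and
multiplies the orientation of each such cell $e$ by $(-1)^{\dim e}$.
Then $\hrk(X,\Q)\ge N$.
\end{lemma}
\begin{proof}
Let $C_k\supset Z_k\supset B_k$ be the rational cellular chains,
cycles and boundaries of $X$, and let $H_k=Z_k/B_k$. In the basis of
cells, the matrix of $g$ on $C_k$ has diagonal entry $(-1)^k$ at each
invariant cell and $0$ at every other cell. The boundary map commutes
with $g$ and identifies $C_k/Z_k$ with $B_{k-1}$, so
$$\tr(g|C_k)=\tr(g|B_k)+\tr(g|H_k)+\tr(g|B_{k-1}).$$
The traces on the boundaries cancel in the alternating sum. Hence
$$N=\sum_k(-1)^k\tr(g|C_k)=\sum_k(-1)^k\tr(g|H_k)
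\le\sum_k\dim H_k=\hrk(X,\Q),$$
where the inequality holds because the eigenvalues of an involution
are $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a maximal simplex $\sigma$ with $|\sigma|=n$. By
Lemma~\ref{count}, the cells of $\R\Zs_K$ invariant under $r_\sigma$
are the $2^{m-n}$ cells of type $\sigma$. They have dimension $n$, and
by Lemma~\ref{cube} their orientations are multiplied by $(-1)^n$.
So Lemma~\ref{trace} applies with $N=2^{m-n}$.
\end{proof}

\begin{remark}
The proof in~\cite{U} is an induction over links, based on a
Mayer--Vietoris estimate. Cao and L\"u~\cite{CL} independently
obtained the bound $2^{m-\dim K-1}$ by compressing a M\"obius
transform and comparing it with the minimal free resolution of the
Stanley--Reisner ring $\Q[K]$. The shortest earlier argument we know
localises this resolution at a minimal prime and compares it with a
Koszul complex; see Boocher and Seiner \cite[Proposition~2.3]{BS}.
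Dai and Yu \cite[Theorem~4.2]{DY} recently gave another, using
Hochster's formula and a Mayer--Vietoris induction. These last two
arguments also bound the individual Betti numbers of $\Q[K]$, which
the trace does not do. However, the three algebraic proofs estimate
$\Tor_{\Q[v_1,\dots,v_m]}(\Q[K],\Q)$. To reach $\R\Zs_K$ they need a
further theorem, which identifies this vector space with
$H^*(\R\Zs_K,\Q)$; see \cite[\S4]{CL}. The proof above uses only the
definition of $\R\Zs_K$ and cellular homology.
\end{remark}

\begin{remark}
The fixed points of $r_\sigma$ in $\R\Zs_K$ are the centres of the
$2^{m-n}$ invariant cells. Bounding cohomology by fixed points is an
old idea, and Smith's inequality would give the weaker form of
Theorem~\ref{main} with coefficients modulo~$2$. Amelotte and
Gorchakov~\cite{AG} describe the fixed sets of coordinate subgroups in
$\R\Zs_K$ and $\Zs_K$, and use their Betti sums to study equivariant
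formality. An involution, acting on the tensor square of a resolution,
also underlies Walker's proof of the total rank conjecture~\cite{W}.
We do not know of an earlier proof of Theorem~\ref{main} by a trace.
\end{remark}

In~\cite{U} the estimate is carried over to $\Zs_K$ by the doubling
operation. Here we can simply repeat the count.

\begin{theorem}[\cite{U}]\label{complex}
If $\mdim K=n-1$, then $\hrk(\Zs_K,\Q)\ge2^{m-n}$. In particular,
$\hrk(\Zs_K,\Q)\ge2^r$ whenever a subtorus $T^r\subset T^m$ acts
almost freely on $\Zs_K$.
\end{theorem}
\begin{proof}
Divide $D^2$ into five cells: the points $\pm1$, the two open arcs of
$S^1$ between them, and the open disc. Then $\Zs_K$ consists of the
product cells in which the positions of the disc factors form a
simplex of $K$. Take a maximal simplex $\sigma$ with $|\sigma|=n$, and
let $g$ act by $z_i\mapsto-z_i$ for $i\in\sigma$ and by
$z_i\mapsto\bar z_i$ for $i\notin\sigma$. This involution permutes the
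cells of $\Zs_K$.

The only cell of $D^2$ preserved by $z\mapsto-z$ is the open disc. So
an invariant cell of $\Zs_K$ has disc factors at all positions in
$\sigma$ and, by maximality, nowhere else. Conjugation exchanges the
arcs, so the remaining factors are points. Conversely, all $2^{m-n}$
cells of this form are invariant. They have dimension $2n$, and $g$
acts on them as multiplication by $-1$ on $\CC^n$, which preserves
orientation. Lemma~\ref{trace} now gives the first statement, and
Lemma~\ref{torus} gives the second.
\end{proof}

Finally, the computation of $H^*(\Zs_K,\Q)$ is used in~\cite{U} to
restate the estimate in terms of the full subcomplexes
$K_\omega=\{\tau\in K\mid\tau\subset\omega\}$. This form can also be
proved directly. As usual, $\tilde H^{-1}(K_\varnothing,\Q)=\Q$.

\begin{theorem}[\cite{U}]
If $\mdim K=n-1$, then
$$\sum_{\omega\subset[m]}\dim\tilde H^*(K_\omega,\Q)\ge2^{m-n}.$$
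\end{theorem}
\begin{proof}
Let $\sigma$ be as above. The number
$\sum_{\tau\in K_\omega}(-1)^{|\tau|}$ is minus the reduced Euler
characteristic of $K_\omega$, so its absolute value is at most
$\dim\tilde H^*(K_\omega,\Q)$. The sum in the theorem is therefore at
least
$$\sum_{\omega\subset[m]}(-1)^{|\omega\cap\sigma|}
\sum_{\tau\in K_\omega}(-1)^{|\tau|}
=\sum_{\tau\in K}(-1)^{|\tau|}
\sum_{\tau\subset\omega\subset[m]}(-1)^{|\omega\cap\sigma|}.$$
If there is a vertex $i\in\sigma\setminus\tau$, the last inner sum
vanishes, since adding $i$ to $\omega$ or removing it changes the
sign. By maximality only $\tau=\sigma$ remains, and it contributes
$(-1)^n(-1)^n2^{m-n}=2^{m-n}$.
\end{proof}

This computation amounts to evaluating the numerator of the
multigraded Hilbert series of $\Q[K]$ (see \cite[Theorem~1.13]{MS}) at
$t_i=1$ for $i\in\sigma$ and $t_i=-1$ for $i\notin\sigma$. The same
Euler characteristics, reduced modulo~$2$, form the M\"obius transform
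used by Cao and L\"u~\cite{CL}.

\begin{thebibliography}{99}

\bibitem{AG} S.~Amelotte, V.~Gorchakov, \emph{Equivariant formality
and the cohomology of subgroups of right-angled Coxeter groups},
arXiv:2604.20808.

\bibitem{BS} A.~Boocher, J.~Seiner, \emph{Lower bounds for Betti
numbers of monomial ideals}, J. Algebra \textbf{508} (2018), 445--460;
arXiv:1706.09866.

\bibitem{BP} V.\,M.~Buchstaber, T.\,E.~Panov, \emph{Toric Topology},
Math. Surveys and Monographs 204, Amer. Math. Soc., 2015.

\bibitem{CL} X.~Cao, Z.~L\"u, \emph{M\"obius transform, moment-angle
complexes and Halperin--Carlsson conjecture}, J. Algebraic Combin.
\textbf{35} (2012), 121--140; arXiv:0908.3174.

\bibitem{DY} P.~Dai, L.~Yu, \emph{On Stanley--Reisner rings with
minimal Betti numbers}, arXiv:2603.25540.

\bibitem{H} S.~Halperin, \emph{Rational homotopy and torus actions},
in: Aspects of Topology, London Math. Soc. Lecture Note Ser. 93,
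Cambridge Univ. Press, 1985, 293--306.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ.
Press, 2002.

\bibitem{MS} E.~Miller, B.~Sturmfels, \emph{Combinatorial Commutative
Algebra}, Graduate Texts in Math. 227, Springer, 2005.

\bibitem{U} Yu.~Ustinovsky, \emph{Toral rank conjecture for
moment-angle complexes}, Math. Notes \textbf{90} (2011), 279--283;
arXiv:0909.1053. Statement numbers refer to the arXiv version.

\bibitem{W} M.\,E.~Walker, \emph{Total Betti numbers of modules of
finite projective dimension}, Ann. of Math. (2) \textbf{186} (2017),
641--646; arXiv:1702.02560.

\end{thebibliography}
\end{document}
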